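# Hereditary non-linearity in automorphism groups of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardakov and Mikhailov proved that $IA(F_n)$ is not linear for $n\ge3$, and asked which deeper terms of the Andreadakis filtration are non-linear. We show that all of them are, as is every subnormal subgroup of $\mathrm{Aut}(F_n)$ containing a nontrivial transvection. For $n\ge4$, neither $\mathrm{Out}(F_n)$ nor any term of the filtration can be built from linear groups by finitely many extensions. Answering another of their questions, we show that the triangular McCool groups $Cb_n^+$ are linear, although only in dimension at least exponential in $n$. For $n\ge4$ they do not virtually embed in any braid group or mapping class group.

## 1. Introduction

Let $F_n$ be free on $x_1,\dots,x_n$, and identify $F_j$ with $\langle x_1,\dots,x_j\rangle$. Automorphisms are composed from right to left, and $[u,v]=uvu^{-1}v^{-1}$. We use the following notation.

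- $\iota(w)$ is the inner automorphism $v\mapsto wvw^{-1}$.
- For $w\in F_{j-1}$, the *transvection* $\tau_j(w)$ sends $x_j$ to $x_jw$ and fixes the other generators. The map $\tau_j\colon F_{j-1}\to\mathrm{Aut}(F_n)$ is an injective homomorphism.
- $IA_n^k=\ker\big(\mathrm{Aut}(F_n)\to\mathrm{Aut}(F_n/\gamma_kF_n)\big)$ is the Andreadakis filtration. Thus $IA_n^2=IA(F_n)$.
- $Cb_n$ is the group of basis-conjugating automorphisms. Its subgroup $Cb_n^+$ is generated by the automorphisms $\varepsilon_{ij}\colon x_i\mapsto x_j^{-1}x_ix_j$ with $i>j$.

A group is *linear* if it embeds in $\mathrm{GL}_d(K)$ for some $d$ and some field $K$. It is *poly-linear* if it has a finite subnormal series with linear factors. The fields may differ from factor to factor.

### Previous results

Formanek and Procesi [FP] proved that $\mathrm{Aut}(F_n)$ is not linear for $n\ge3$, using a non-linear "poison" subgroup $F_3\rtimes F_2$. It follows that $\mathrm{Out}(F_n)$ is not linear for $n\geq4$. Bardakov and Mikhailov [BM] found the poison group in $IA(F_n)$ for $n\ge3$, extending a result of Pettet for $n\ge5$. Roman'kov [R] proved that the unitriangular subgroup of $\mathrm{Aut}(F_n)$ is non-linear exactly when $n\geq4$. Recently Avni and Gelander [AG] proved that a linear group is virtually solvable if the characteristic polynomial is constant on one of its cosets. This reproves and strengthens the Formanek–Procesi theorem.

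The poison group has two limitations. First, its embedding in [BM] uses $\iota(x_3)$, which does not lie in $IA_n^3$. Question 4 of [BM] asks for which $k,n\ge3$ the group $IA_n^k$ is non-linear. Second, the poison group is free-by-free, so it is no obstruction to poly-linearity.

The other main statement of [BM] is that $Cb_4^+$ is not isomorphic to the pure braid group $P_4$. Suciu and Wang [SW] pointed out a gap in its proof, and proved that $Cb_n^+\not\cong P_n$ for all $n\ge4$. Question 3 of [BM] asks whether $Cb_n^+$ is linear. To my knowledge, Questions 3 and 4 have remained open.

### New results

**Theorem A.** *Let $n\ge3$, and let $N$ be a subnormal subgroup of $\mathrm{Aut}(F_n)$ containing $\tau_n(w)$ for some $1\ne w\in F_{n-1}$. Then $N$ does not embed in $\mathrm{GL}_d(R)$ for any $d$ and any commutative ring $R$.*

**Theorem B.** *Let $n\ge4$, and let $N$ be a subnormal subgroup of $\mathrm{Aut}(F_n)$ or $\mathrm{Out}(F_n)$ containing (the class of) $\tau_n(w)$ for some $1\ne w\in F_{n-2}$. Then $N$ is not poly-linear. More precisely, every finite series*
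$$N=N_0\trianglerighteq N_1\trianglerighteq\dots\trianglerighteq N_r=1$$
*has a factor that is non-linear and contains $F_2\times F_2$.*

**Corollary.** *Let $N$ have finite index in a term of the Andreadakis filtration, or in a term of the lower central or derived series of $IA(F_n)$. If $n\ge3$, then $N$ is not linear. If $n\ge4$, then neither $N$ nor its image in $\mathrm{Out}(F_n)$ is poly-linear. In particular, $IA(F_n)$ is not virtually poly-free for $n\ge4$.*

Indeed, each such term is normal in $\mathrm{Aut}(F_n)$ and contains $\tau_n(w)$ for all $w$ deep enough in the derived series of $F_2$. The core of $N$ in that term is subnormal and contains $\tau_n(w^e)$ for some $e\geq1$. The corollary answers Question 4 completely. The next theorem answers Question 3.

**Theorem C.** *For every $n$ and every field $k$, the group $Cb_n^+$ is linear over a field of rational functions over $k$. For $n\ge3$, every faithful representation of $Cb_n^+$ over any field has dimension greater than $2^{n-3}$. Any faithful representation of $Cb_n$ has dimension greater than $2^{n-2}$.*

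The last theorem strengthens the non-isomorphism theorem of [SW].

**Theorem D.** *For $n\ge4$, no finite-index subgroup of $Cb_n^+$ embeds in the mapping class group of an orientable hyperbolic surface of finite type. In particular, none embeds in a braid group.*

We do not decide whether the full group $Cb_n$ is linear. Nor do we decide whether $IA(F_3)$ is poly-linear; a negative answer would imply that $\mathrm{Out}(F_3)$ is not linear.

## 2. Ladders in linear groups

**Definition.** A *ladder of length $m$* in a group $\Gamma$, over a group $G$, consists of homomorphisms
$$\alpha_0,\dots,\alpha_m,\ \beta_1,\dots,\beta_m\colon G\to\Gamma$$
such that, for $1\le i\le m$ and $g\in G$,
$$[\alpha_i(G),\beta_i(G)]=1,\qquad \alpha_{i-1}(g)=\alpha_i(g)\beta_i(g).\tag{1}$$
The ladder is *free* if $G$ is a nonabelian free group and every $\beta_i$ is injective.

In the poison group, a diagonal subgroup $\alpha_0(G)$ is conjugate to the factor $\alpha_1(G)$. A ladder requires no conjugating element, and this will let us move ladders into deep subgroups.

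**Theorem 1.** *For any ladder in $\mathrm{GL}_d(K)$, where $K$ is a field, fewer than $d^2$ of the groups $\beta_i(G)$ fail to be virtually solvable. In particular, a free ladder in $\mathrm{GL}_d(K)$ has length less than $d^2$.*

The proof shows that each such $\beta_i$ lowers the dimension of a conjugation orbit. Its last step uses the sum of the squares of the weights of a representation (the Dynkin index), an invariant also used in [AG].

*Proof.* We may assume that $K$ is algebraically closed. Let $\mathbf G$ be the Zariski closure of the image of $G$ in $\mathrm{GL}_d(K)^{2m+1}$ under all the $\alpha_i$ and $\beta_i$. These maps extend to $\mathbf G$ as coordinate projections, and (1) still holds.

Let $H$ be the stable term of the derived series of the identity component $\mathbf G^\circ$. It is closed, connected and perfect. If $\beta_i(H)=1$, then $\beta_i(G)$ is virtually solvable. So it suffices to show that $\beta_i(H)\ne1$ for fewer than $d^2$ indices $i$. We may assume $H\neq1$.

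**Step 1: a cocharacter.** The quotient $H/R_u(H)$ by the unipotent radical is semisimple. Choose a cocharacter $\lambda\colon\mathbb G_m\to H$ whose image in this quotient is regular, that is, pairs nontrivially with every root.

The image of $\lambda$ lies in no proper closed normal subgroup of $H$. Indeed, a proper closed normal subgroup of a connected semisimple group centralizes some simple factor. So a closed normal subgroup $M$ containing the image of $\lambda$ maps onto $H/R_u(H)$. Then $H/M$ is unipotent and perfect, hence trivial.

Put
$$U=\{u\in H:\lim_{t\to0}\lambda(t)u\lambda(t)^{-1}=1\},\qquad 
P=\{p\in H:\lim_{t\to\infty}\lambda(t)p\lambda(t)^{-1}\text{ exists}\}.$$
For any cocharacter of a connected linear algebraic group, these are closed subgroups and $PU$ is open and dense [CGP, Proposition 2.1.8].

Every finite-dimensional rational $H$-module has the following properties.

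- **(a)** Its $\lambda$-weights, which are integers, sum to zero.
- **(b)** If all its $\lambda$-weights vanish, then $H$ acts trivially.
- **(c)** A vector $v$ fixed by $\lambda(\mathbb G_m)$ and by $U$ is fixed by $H$.

Property (a) holds because a perfect group acts with determinant $1$. Property (b) follows from the choice of $\lambda$. For (c), density of $PU$ shows that the submodule spanned by $Hv$ is spanned by $Pv$. For $p\in P$, the vector
$$\lambda(t)pv=\lambda(t)p\lambda(t)^{-1}v$$
has a limit as $t\to\infty$. So all weights of this submodule are at most $0$. By (a) and (b), $H$ acts trivially on it.

**Step 2: if rational representations $\rho,\rho'\colon H\to\mathrm{GL}(V)$ agree on $U$, then they have the same $\lambda$-weights, with multiplicities.**

Let $C$ be the centralizer of $\rho(U)$ in $\mathrm{GL}(V)$. Consider the algebraic group
$$E=\{(A,t)\in\mathrm{GL}(V)\times\mathbb G_m:\ A\rho(u)A^{-1}=\rho(\lambda(t)u\lambda(t)^{-1})\text{ for all }u\in U\}.$$
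It contains the tori $S=\{(\rho\lambda(t),t)\}$ and $S'=\{(\rho'\lambda(t),t)\}$, and $E=(C\times1)S'$. Maximal tori of $E$ are conjugate, so some $C$-conjugate of $S'$ commutes with $S$. Conjugating $\rho'$ by an element of $C$ does not change it on $U$. We may therefore assume that $S$ and $S'$ commute.

Now $\mu(t)=\rho'\lambda(t)\,\rho\lambda(t)^{-1}$ is a cocharacter of $C$, and it commutes with both $\rho\lambda$ and $\rho'\lambda$. Apply (c) to the two conjugation actions of $H$ on $\mathrm{End}(V)$. It shows that $\mu$ commutes with $\rho(H)$ and with $\rho'(H)$.

Each weight space $V_j$ of $\mu$ is therefore a submodule for both $\rho$ and $\rho'$. Both act on it with determinant $1$. Hence $t^{j\dim V_j}=1$ for all $t$, so $V_j=0$ for $j\neq0$. Thus $\rho\lambda=\rho'\lambda$, which proves the claim.

**Step 3: degenerating orbits.** Choose $u_1,\dots,u_r\in U$ whose images under $(\alpha_0,\dots,\alpha_m)$ span the same subspace of $M_d(K)^{m+1}$ as the image of all of $U$. Let $O_i\subset M_d(K)^r$ be the orbit of
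$$(\alpha_i(u_1),\dots,\alpha_i(u_r))$$
under simultaneous conjugation by $\mathrm{GL}_d(K)$. Then $0\le\dim O_i\le d^2-1$.

By (1), for $u\in U$,
$$\beta_i(\lambda(t))\,\alpha_{i-1}(u)\,\beta_i(\lambda(t))^{-1}
=\alpha_i(u)\,\beta_i\big(\lambda(t)u\lambda(t)^{-1}\big).$$
The right side tends to $\alpha_i(u)$ as $t\to0$. So $O_i\subset\overline{O_{i-1}}$. Consequently either $O_i=O_{i-1}$ or $\dim O_i<\dim O_{i-1}$. The second case occurs at most $d^2-1$ times. It remains to show that $O_i=O_{i-1}$ forces $\beta_i(H)=1$.

Suppose $O_i=O_{i-1}$. By the choice of the $u_j$, the restrictions of $\alpha_i$ and $\alpha_{i-1}$ to $U$ are conjugate. By Step 2, $\alpha_i$ and $\alpha_{i-1}$ have the same $\lambda$-weights.

Diagonalize the commuting cocharacters $\alpha_i\lambda$ and $\beta_i\lambda$ simultaneously, with weights $a_1,\dots,a_d$ and $b_1,\dots,b_d$. Then
$$\sum_j(a_j+b_j)^2=\sum_ja_j^2 .$$
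Each weight space of $\alpha_i\lambda$ is invariant under $\beta_i(H)$. By (a), the $b_j$ belonging to it sum to zero. Hence $\sum a_jb_j=0$, and so $\sum b_j^2=0$. This is an equation in integers, so all $b_j$ vanish. By (b), $\beta_i(H)=1$. ∎

## 3. Proofs of Theorems A and B

**Lemma 2.** *Let $G$ be a nonabelian free group. Every nontrivial subnormal subgroup of $G$ is nonabelian. A finite intersection of nontrivial subnormal subgroups is nontrivial and subnormal.*

*Proof.* A nontrivial normal subgroup of a nonabelian free group is nonabelian and free. The first claim follows by induction.

Finite intersections of subnormal subgroups are subnormal, so it suffices to show $D\cap E\ne1$ for two nontrivial subnormal subgroups $D,E$. We induct on the sum of the lengths of subnormal series joining them to $G$. The claim is clear if either equals $G$.

Otherwise let $D\trianglelefteq D_1$ and $E\trianglelefteq E_1$ be the next terms of these series. By induction, $D\cap E_1$ and $D_1\cap E$ are nontrivial, hence nonabelian. They cannot commute, because nontrivial elements of $G$ have cyclic centralizers. Their commutator subgroup lies in $D\cap E$. ∎

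**Lemma 3.** *Let $(\alpha_i,\beta_i)$ be a free ladder in $\Gamma$ over $G$. Let $N$ be subnormal in $\Gamma$, with $\alpha_0^{-1}(N)\ne1$. Then the ladder restricts to a free ladder in $N$, of the same length, over some subgroup $G_0\le G$ of rank two.*

*Proof.* All the groups $\alpha_i^{-1}(N)$ and $\beta_i^{-1}(N)$ are subnormal in $G$. By Lemma 2 it suffices to show that each is nontrivial. We induct on $i$, using a series $\Gamma=\Gamma_0\trianglerighteq\dots\trianglerighteq\Gamma_r=N$.

Suppose $1\ne g\in\alpha_{i-1}^{-1}(N)$. Choose $h_0\in G$ not commuting with $g$, and put $h_{j+1}=[h_j,g]$. Two noncommuting elements of a free group freely generate a subgroup. So, inductively, no $h_j$ commutes with $g$.

By (1),
$$\beta_i(h_{j+1})=[\beta_i(h_j),\alpha_{i-1}(g)].$$
Since $\alpha_{i-1}(g)\in\Gamma_{j+1}\trianglelefteq\Gamma_j$, induction on $j$ gives $\beta_i(h_j)\in\Gamma_j$ for $j\le r$. Thus $1\ne h_r\in\beta_i^{-1}(N)$.

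Finally, $\alpha_i^{-1}(N)$ contains $\alpha_{i-1}^{-1}(N)\cap\beta_i^{-1}(N)$, which is nontrivial by Lemma 2. ∎

Our ladders arise as follows. Suppose that $\alpha,\beta\colon G\to\Gamma$ have commuting images, and that $s\in\Gamma$ satisfies
$$\alpha(g)\,s\,\alpha(g)^{-1}=s\,\beta(g)\qquad(g\in G).\tag{2}$$
Then $s^{-1}\alpha(g)s=\alpha(g)\beta(g)$. Hence
$$\alpha_i(g)=s^i\alpha(g)s^{-i},\qquad\beta_i(g)=s^i\beta(g)s^{-i}\tag{3}$$
defines ladders of every length. They are free if $G$ is nonabelian free and $\beta$ is injective.

### Proof of Theorem A

Suppose $N\le\mathrm{GL}_d(R)$. Take
$$G=F_{n-1},\qquad\alpha=\tau_n,\qquad\beta=\iota|_G,\qquad s=\iota(x_n).$$
The identity $\phi\,\iota(v)\phi^{-1}=\iota(\phi(v))$ shows that $\alpha$ and $\beta$ have commuting images and satisfy (2). Apply Lemma 3 to the ladder (3) of length $d^2$. We obtain a free ladder of length $d^2$ in $N$, over a group $G_0$ of rank two. If $R$ is a field, this contradicts Theorem 1.

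In general, the ladder lies in $\mathrm{GL}_d(R_0)$ for a finitely generated subring $R_0\subset R$. This ring has finitely many minimal primes $\mathfrak p$, and their intersection is a nilpotent ideal.

Let $L$ be generated by all the $\beta_i(G_0)$. It is a nonabelian subgroup of $\mathrm{Inn}(F_n)$, hence free. The kernels of the maps $L\to\mathrm{GL}_d(R_0/\mathfrak p)$ intersect in a nilpotent normal subgroup of $L$, which must be trivial. By Lemma 2, one of these kernels is trivial. Reducing modulo that prime gives a free ladder of length $d^2$ over the fraction field of $R_0/\mathfrak p$, again contradicting Theorem 1. ∎

### Proof of Theorem B

Let $\Gamma$ be $\mathrm{Aut}(F_n)$ or $\mathrm{Out}(F_n)$. This time take
$$G=F_{n-2},\qquad\alpha=\tau_{n-1},\qquad\beta=\tau_n|_G,\qquad s=\tau_n(x_{n-1}).$$
If $\phi$ fixes $x_n$ and preserves $F_{n-1}$, then $\phi\,\tau_n(v)\phi^{-1}=\tau_n(\phi(v))$. So $\alpha$ and $\beta$ have commuting images and satisfy (2). The map $\beta$ remains injective in $\mathrm{Out}(F_n)$, because an inner automorphism fixing $x_1$ and $x_2$ is trivial.

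The additional feature is that $\alpha$ and $\beta$ are conjugate in $\Gamma$, by the automorphism exchanging $x_{n-1}$ and $x_n$. (This configuration is a *mitosis* of $G$ in the sense of Baumslag, Dyer and Heller [BDH].) Consequently all the maps $\alpha_i,\beta_i$ in (3) are conjugate to $\beta$.

Call a subgroup of $\Gamma$ *good* if it is subnormal and contains a $\Gamma$-conjugate of $\beta(g)$ for some $1\ne g\in G$.

**Claim.** *If $M$ is good, $M_1\trianglelefteq M$, and free ladders in $M/M_1$ have bounded length, then $M_1$ is good.*

After conjugating $M$ and $M_1$ together, we may assume $\alpha^{-1}(M)\ne1$. Choose $m$ larger than the bound. By Lemma 3, the ladder (3) of length $m$ restricts to a free ladder in $M$. Its image in $M/M_1$ is not free, so $\beta_i(g)\in M_1$ for some $i$ and some $g\ne1$. As $M_1$ is subnormal in $\Gamma$, it is good. This proves the claim.

The group $N$ is good and the trivial group is not. So some factor $Q$ of the given series contains free ladders of every length. By Theorem 1, $Q$ is not linear.

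Finally, consider a free ladder of length $2$ in $Q$. If $\alpha_1(g)=1$, then $\beta_2(g)=\alpha_2(g)^{-1}$ is central in the image of $\beta_2$, so $g=1$. Thus the images of $\alpha_1$ and $\beta_1$ are commuting nonabelian free groups, and $Q$ contains $F_2\times F_2$. ∎

## 4. Proof of Theorem C

Let $T_n$ be the group of all automorphisms of $F_n$ of the form $x_j\mapsto u_jx_ju_j^{-1}$ with $u_j\in F_{j-1}$. Regard $T_n$ as the subgroup of $T_{n+1}$ fixing $x_{n+1}$.

For $u\in F_n$, let $\kappa_n(u)$ fix $F_n$ pointwise and send $x_{n+1}$ to $u^{-1}x_{n+1}u$. Then $\kappa_n$ is an isomorphism from $F_n$ onto the kernel of the restriction map $T_{n+1}\to T_n$. For $\psi\in T_n$ we have $\psi\kappa_n(u)\psi^{-1}=\kappa_n(\psi(u))$. Since $\kappa_n(x_j)=\varepsilon_{n+1,j}$, induction gives
$$T_n=Cb_n^+,\qquad T_{n+1}=\kappa_n(F_n)\rtimes T_n\cong F_n\rtimes T_n,\tag{4}$$
with the natural action of $T_n$ on $F_n$.

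### Linearity

We use a leading-coefficient argument of the kind familiar from representations of free products and amalgams, as in Shalen [S]. What makes the induction work is the condition that the trace detects every nontrivial element.

**Proposition 4.** *For every field $k$ and every $n\ge1$, there are a rational function field $K$ over $k$ and a representation $\rho\colon F_n\to\mathrm{GL}_d(K)$, with $d\ne0$ in $K$, such that:*

1. *$\operatorname{tr}\rho(f)\ne d$ for every $f\ne1$;*
2. *$\rho\circ\psi$ is conjugate to $\rho$ for every $\psi\in T_n$.*

*Proof.* For $n=1$, take $K=k(t)$, $d=1$ and $\rho(x_1)=t$.

Suppose $\rho$ has been constructed for $F_n$. Write $x=x_{n+1}$ and $c(f)=\operatorname{tr}\rho(f)-d$. With new indeterminates $z,t$, put
$$K'=K(z,t),\qquad W=M_d(K')\oplus K'.$$
Define a vector $v\in W$ and a linear form $\ell$ on $W$ by
$$v=(I,1),\qquad\ell(Y,y)=y+z(\operatorname{tr}Y-dy).$$
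Since $\ell(v)=1$, the operator $E\colon\xi\mapsto\ell(\xi)v$ is an idempotent of rank one. Define a representation $\rho'$ of $F_{n+1}=F_n*\langle x\rangle$ on $W$ by
$$\rho'(f)(Y,y)=(\rho(f)Y,y)\quad(f\in F_n),\qquad\rho'(x)=1+(t-1)E.$$
Then, for $e\in\mathbb Z$ and $f\in F_n$,
$$\rho'(x^e)=1+(t^e-1)E,\qquad\ell(\rho'(f)v)=1+z\,c(f).\tag{5}$$

*Property 1.* If $1\ne f\in F_n$, then $\operatorname{tr}\rho'(f)-\dim W=d\,c(f)\ne0$. If $e\ne0$, then $\operatorname{tr}\rho'(x^e)-\dim W=t^e-1\ne0$.

Every nontrivial element not conjugate to one of these is conjugate to
$$g=x^{e_1}f_1\cdots x^{e_r}f_r,\qquad r\ge1,\quad e_j\ne0,\quad1\ne f_j\in F_n.$$
Expand $\rho'(g)$ using (5). For $q\ge1$ and $h_1,\dots,h_q\in F_n$,
$$\operatorname{tr}\big(E\rho'(h_1)\cdots E\rho'(h_q)\big)=\prod_{j=1}^q\big(1+z\,c(h_j)\big).$$
So $\operatorname{tr}\rho'(g)$ is a polynomial in $z$, and only the term containing all $r$ copies of $E$ contributes to $z^r$. The coefficient of $z^r$ is
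$$\prod_{j=1}^r(t^{e_j}-1)\,c(f_j)\ne0.$$
Hence the trace is nonconstant in $z$, and differs from $\dim W$.

*Property 2.* Let $\psi\in T_{n+1}$, with $\psi(x)=uxu^{-1}$ and $u\in F_n$. Choose $A$ such that $\rho(\psi(f))=A\rho(f)A^{-1}$ for all $f\in F_n$. Put
$$B=\rho(u)^{-1}A,\qquad D(Y,y)=(BYB^{-1},y).$$
The operator $D$ preserves $v$ and $\ell$, so it commutes with $\rho'(x)$. Conjugation by $\rho'(u)D$ therefore sends $\rho'(x)$ to $\rho'(uxu^{-1})$. Since $\rho(u)B=A$, it also sends $\rho'(f)$ to $\rho'(\psi(f))$ for $f\in F_n$.

If $\dim W=0$ in $K'$, add a trivial one-dimensional summand. This preserves both properties. ∎

Let $\mathcal A$ be the linear span of $\rho(F_n)$ in $M_d(K)$. By Property 2, the rule
$$(f,\psi)\cdot\rho(h)=\rho\big(f\psi(h)\big)$$
extends to a linear action of $F_n\rtimes T_n$ on $\mathcal A$. By Property 1, $\rho$ is injective. So if $(f,\psi)$ acts trivially, then $f\psi(h)=h$ for all $h$. This gives $f=1$ and then $\psi=1$. By (4), $Cb_{n+1}^+$ is linear over $K$.

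### The lower bounds

Work over an algebraically closed field. For a linear algebraic group $H$, let $H^\infty$ be the stable term of the derived series of $H^\circ$. Let $r(H)$ be the dimension of a maximal torus of $H^\infty$. This number does not increase on passing to closed subgroups or quotients, and $r(\mathrm{GL}_d)=d-1$.

If closed subgroups $H_1,H_2\le H$ commute, then
$$r(H)\ge r(H_1)+r(H_2).\tag{6}$$
Indeed, maximal tori of $H_1^\infty$ and $H_2^\infty$ commute, and their intersection is central in $H_1^\infty$. This intersection is finite: a central torus of a perfect linear algebraic group acts with determinant $1$ on each of its weight spaces, and so is trivial.

**Lemma 5.** *Let $m\ge2$, and let $\theta$ be a homomorphism from $F_m\rtimes T_m$ to a linear algebraic group, injective on $F_m$. Then the Zariski closure $H$ of $\theta(F_m)$ satisfies $r(H)\ge2^{m-2}$.*

*Proof.* The group $H$ is not virtually solvable, so $H^\infty$ is nontrivial and perfect. It is therefore not unipotent, and $r(H)\ge1$. This settles $m=2$.

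Let $m\ge3$, and let $S$ be the quotient of $H^\circ$ by its solvable radical. The group $\mathrm{Aut}(S)$ of algebraic automorphisms is a linear algebraic group whose identity component is the adjoint group of $S$. So $r(\mathrm{Aut}(S))\le r(H)$.

Conjugation gives a homomorphism $\bar\theta\colon F_m\rtimes T_m\to\mathrm{Aut}(S)$. Its kernel meets $F_m$ in a virtually solvable normal subgroup, hence trivially. Since $T_m$ acts faithfully on $F_m$, the map $\bar\theta$ is also injective on $T_m$.

The group $F_m\rtimes T_m$ contains two copies of $F_{m-1}\rtimes T_{m-1}$: the obvious one, and $T_m=\kappa_{m-1}(F_{m-1})\rtimes T_{m-1}$. Their subgroups $F_{m-1}$ and $\kappa_{m-1}(F_{m-1})$ commute, and $\bar\theta$ is injective on each. Induction and (6) give $r(\mathrm{Aut}(S))\ge2\cdot2^{m-3}$. ∎

By (4) and Lemma 5, a faithful $d$-dimensional representation of $Cb_n^+$ satisfies $d-1\ge2^{n-3}$. The homomorphism $F_n\rtimes T_n\to Cb_n$ given by $(f,\psi)\mapsto\iota(f)\psi$ is injective on $F_n$. So for $Cb_n$ we get $d-1\ge2^{n-2}$. This completes the proof of Theorem C. ∎

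## 5. Proof of Theorem D

We use three standard facts about the mapping class group $\mathrm{Mod}(S)$ of an orientable hyperbolic surface of finite type.

- **(M1)** $\mathrm{Mod}(S)$ has a finite-index subgroup $\mathrm{Mod}_0$ with the following property. Each $H\le\mathrm{Mod}_0$ preserves a possibly empty multicurve $\sigma$, together with each of its curves and each complementary component $Y$. The induced group $H_Y\le\mathrm{Mod}(Y)$ is torsion-free, and is either trivial or contains a pseudo-Anosov element [I, Chapters 1 and 7].
- **(M2)** The centralizer of a pseudo-Anosov element is virtually cyclic [I, Chapter 8]. So its centralizer in a torsion-free subgroup containing it is infinite cyclic, and all nontrivial elements of that centralizer are pseudo-Anosov.
- **(M3)** The homomorphism given by cutting along a multicurve has abelian kernel, generated by the twists about its curves [FM, Proposition 3.20].

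Since $Cb_4^+\le Cb_n^+$, it suffices to treat $Cb_4^+\cong F_3\rtimes T_3$. In this group, $F_2\le F_3$ commutes with $\kappa_2(F_2)\le T_3$. Moreover, $x_3\in F_3$ commutes with $g\kappa_2(g)$ for all $g\in F_2$.

Suppose a finite-index subgroup $\Lambda$ embeds in $\mathrm{Mod}(S)$. Shrinking it, we may assume $\Lambda\le\mathrm{Mod}_0$. Choose a finite-index subgroup $A\le F_2$ and a nontrivial power $x$ of $x_3$ such that $A$, $B=\kappa_2(A)$ and $x$ lie in $\Lambda$. Then $x$ centralizes the diagonal
$$\Delta=\{a\kappa_2(a):a\in A\}\le A\times B.$$
Apply (M1) to $H=A\times B$. Let $\mathcal Y$ be the set of components $Y$ for which $A_Y$ is nonabelian.

We claim that $B_Y=1$ for $Y\in\mathcal Y$. By (M2), $B_Y$ contains no pseudo-Anosov element, since it centralizes the nonabelian group $A_Y$. Choose a pseudo-Anosov element $p=ab\in H_Y$, with $a\in A_Y$ and $b\in B_Y$. As $b$ commutes with $p$, (M2) gives $b=1$. Then all of $B_Y$ commutes with $p=a$, and (M2) gives $B_Y=1$.

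Thus $\Delta_Y=A_Y=H_Y$ for $Y\in\mathcal Y$. In particular, $Y$ is a pseudo-Anosov component of some element of $\Delta$. The element $x$ permutes the finitely many pseudo-Anosov components of any mapping class with which it commutes.

Let $\sigma_0\subset\sigma$ consist of the boundary curves of the members of $\mathcal Y$. After replacing $x$ by a power, we may assume that it preserves each curve of $\sigma_0$ and each component $Z$ of $S\setminus\sigma_0$. There are two kinds of such components.

- If $Z\in\mathcal Y$, then $x$ commutes on $Z$ with $\Delta_Z=A_Z$.
- If $Z\notin\mathcal Y$, then $\sigma$ cuts $Z$ into pieces on each of which $A$ has abelian image. By (M3), $A_Z$ is metabelian. So the second derived subgroup $A''$ acts trivially on $Z$.

Hence, for every $a\in A''$, the commutator $[x,a]$ lies in the kernel of cutting along $\sigma_0$. This kernel is abelian by (M3). But for $1\ne a\in A''$, the elements $x$ and $a$ freely generate a subgroup of $F_3$, in which $[x,a]$ and $[x,a^2]$ do not commute. This is a contradiction.

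The braid group on $m$ strands embeds in the mapping class group of the sphere with $m+2$ punctures, so the last assertion of the theorem follows. ∎
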